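\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof
{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{An elementary proof of Mendelson's Dvoretzky type theorem for coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendelson showed that, under a mild regularity condition, a convex, symmetric, subgaussian class of functions lies between a Euclidean ball and a cube of comparable diameter when it is restricted to a suitable part of a random sample. His argument relies on the Majorizing Measures Theorem and on a theorem of Rudelson and Vershynin.

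We give a short, self-contained proof that uses neither. The ball comes from Jensen's inequality and a projected gaussian random walk, and the cube from random thresholds and the Sauer--Shelah Lemma.
\end{abstract}

\section{Introduction}
By Milman's form of Dvoretzky's Theorem \cite{Mil}, a random image of a symmetric convex body is nearly a Euclidean ball, up to a critical dimension: the squared ratio of the gaussian mean-width of the body to its radius. In \cite{Men}, Mendelson found a counterpart of this fact in which the body is replaced by a class of functions $F$ on a probability space $(\Omega,\mu)$, and the random operator by evaluation at a sample $\sigma=(X_i)_{i=1}^N$ of independent points with law $\mu$. Thus, one sets
$$
P_\sigma f=(f(X_i))_{i=1}^N
$$
and asks about the shape of the {\it coordinate projection} $P_\sigma F \subset \R^N$.

\begin{Definition}
The norm $\|h\|_{\psi_2}$ is the infimum of all $c>0$ with $\E \exp(h^2/c^2) \leq 2$. We call $F$ $L$-subgaussian if $\|h\|_{\psi_2} \leq L\|h\|_{L_2}$ whenever $h$ is a difference of two members of $F \cup \{0\}$.
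\end{Definition}

Let $(G_f)$ be the centred gaussian process with $\E G_fG_h=\int fh \, d\mu$, write $D$ for the unit ball of $L_2(\mu)$, and put
$$
\E\|G\|_F=\E\sup_{f \in F}G_f, \qquad \phi(r)=\E\sup_{f \in F \cap rD}G_f, \qquad d_F=\sup_{f \in F}\|f\|_{L_2}.
$$
The critical dimension of $F$ is $k_F^*=(\E\|G\|_F/d_F)^2$. For a set of coordinates $I$, $Q_I$ is the restriction to $I$, and $B_2^I$ and $B_\infty^I$ are the Euclidean unit ball and the cube $[-1,1]^I$ in $\R^I$. The main result of \cite{Men} reads as follows.

\vskip0.4cm
\noindent{\bf Theorem A.}
{\it Given $L \geq 1$ and $0<\alpha<1$, there are positive constants $c_1,...,c_5$, depending on $L$ and $\alpha$ alone, with the following property. Suppose that $F$ is convex, centrally symmetric and $L$-subgaussian, that $\phi(\alpha d_F) \leq \E\|G\|_F/4$, and that $N \geq c_1k_F^*$. Then, with probability at least $1-2\exp(-c_2k_F^*)$, some $I \subset \{1,...,N\}$ with $|I| \geq c_3k_F^*$ satisfies
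$$
c_4\frac{\E\|G\|_F}{\sqrt{|I|}}B_\infty^I \subset Q_IP_\sigma F \subset c_5\,\E\|G\|_F\,B_2^I.
$$}

The purpose of this note is to prove Theorem A from first principles. The proof occupies Sections \ref{sec:facts} and \ref{sec:proof}. It gives $c_1=1$ and $c_5=22L$, and the other constants are bounded below by a polynomial in $\alpha/L$.

\vskip0.4cm
We close the introduction with conventions and two standard estimates. Throughout, $0<\E\|G\|_F<\infty$. We make the usual separability assumption, implicit in \cite{Men}, that the suprema of our processes may almost surely be taken over countable subclasses. Apart from the inequalities of Jensen, H\"older and Markov, we use without proof only that
\begin{equation} \label{eq:standard}
\E\max_{f \in \Lambda}G_f \leq \sqrt{2\log|\Lambda|} \qquad {\rm and} \qquad \sum_{j=0}^r\binom{n}{j} \leq \left(\frac{en}{r}\right)^r,
\end{equation}
for a finite $\Lambda \subset D$ and for $1 \leq r \leq n$, respectively.

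\section{Remarks on earlier arguments}
Each inclusion in Theorem A is obtained in \cite{Men} from a deep theorem. We know of no later proof of Theorem A itself, but both ingredients have been studied since. This section explains what is borrowed from that work and what is avoided; the proof does not depend on it.

\vskip0.4cm
The upper estimate in \cite{Men} combines generic chaining, Bernstein's inequality and Talagrand's Majorizing Measures Theorem \cite{Tal87}. What is really needed is a comparison between subgaussian and gaussian suprema, and this now has several proofs. Liu \cite{Liu} (see also \cite{vH}) reduces it by tensorization to the Dudley--Fernique theorem on stationary processes. Zadik \cite{Zad} proves the Majorizing Measures Theorem using Bayesian estimation, the formula linking mutual information to Bayes risk, and a minimax argument. Closest to our argument is that of Khribch and Ch\'erief-Abdellatif \cite{KC}, who obtain the comparison directly, by chaining along a martingale of posterior means and bounding mutual information by Bayes risk. They also report a note by Zhivotovskiy that uses projection integrals and testing. We have not seen that note, and it may overlap with our upper estimate.

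The first part of Lemma \ref{lemma:nearest} below is a dyadic, one-sided form of an identity of Zadik \cite{Zad} and of Pathak and Zhivotovskiy \cite{PZ}. Changing measure in each link of a chain goes back to \cite{AB,AAV}, and the links are weighted as in \cite{KC}. The simplification lies in the reference measure, which here is the law of an explicit random walk. The cost of passing to it is read off from two gaussian densities, in the manner of plug-in prediction \cite{Daw} and of Duncan's formula \cite{Dun}. Thus there is no prior, posterior or mutual information, and the required high probability bound on a Euclidean norm comes out directly.

\vskip0.4cm
For the lower estimate, Mendelson shows that a net of $F$ carries half of the gaussian width. He transfers that width to $P_\sigma F$ using Sudakov's minoration, a Johnson--Lindenstrauss lemma and Slepian's Lemma, and then applies the theorem of Rudelson and Vershynin \cite{RV}, which finds a cube in a set of extremal width. We keep his first step, but only to conclude that the net is {\it large}. From there one could appeal to the entropy theorem of Mendelson and Vershynin \cite{MV} (see \cite{AHMW} for related bounds and their history). However, a union bound over the sample and a set of random thresholds is enough.

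The devices in that union bound are classical. Random thresholds are the standard way of estimating the entropy of VC-subgraph classes \cite[Section 2.6]{VW}. The use of the Sauer--Shelah Lemma to produce cubes is familiar from the work of Elton \cite{Elt} and Pajor \cite{Paj}, and pigeonhole arguments that secure a margin appear in \cite{Elt,GW}.

\section{A few facts on nearest points} \label{sec:facts}
Let $T$ be a finite subset of a finite dimensional Euclidean space $(H,\|\cdot\|)$, with $0 \in T$. Let $\pi y$ be the point of $T$ nearest to $y \in H$, ties being broken by a fixed ordering. Let $Z,Z_1,Z_2,...$ be independent standard gaussian vectors in $H$, and put $\ell_*(T)=\E\max_{h \in T}\inr{Z,h}$.

Fix $s_0>0$ and $f \in T$. Set $s_j=2^js_0$, $Y_0=W_0=0$, and for $j \geq 1$,
$$
Y_j=f+\frac{Z_j}{s_j}, \qquad W_j=\pi W_{j-1}+\frac{Z_j}{s_j}.
$$
The points $\pi Y_j$ form a random chain leading from $0$ to $f$, with errors
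$$
\rho_j=\E\|\pi Y_j-f\|^2, \qquad j \geq 0.
$$
The walk $(W_j)$, on the other hand, {\it does not depend on $f$}.

\begin{Lemma} \label{lemma:nearest}
One has
\begin{equation} \label{eq:errors}
\sum_{j \geq 1}s_j\rho_j \leq 4\ell_*(T).
\end{equation}
Moreover, for any $j \geq 1$ and any function $R:T-T \to \R$,
\begin{equation} \label{eq:change}
\E R(\pi Y_j-\pi Y_{j-1}) \leq \log\E e^{R(\pi W_j-\pi W_{j-1})}+\frac12\sum_{i=1}^js_i^2\rho_{i-1}.
\end{equation}
\end{Lemma}

\proof For $s>0$ let
$$
\Phi(s)=\E\max_{h \in T}\Bigl(\inr{Z,h-f}-\frac{s}{2}\|h-f\|^2\Bigr),
$$
so that $0 \leq \Phi(s) \leq \ell_*(T)$. Completing the square shows that the maximum is attained at $h=\pi(f+Z/s)$. Using the maximizer for $s_j$ as a candidate for $s_{j-1}=s_j/2$ gives $\Phi(s_{j-1}) \geq \Phi(s_j)+s_j\rho_j/4$, and \eqref{eq:errors} follows by summation.

Next, let $p$ and $q$ be the densities of $Y=(Y_1,...,Y_j)$ and $(W_1,...,W_j)$ on $H^j$. Both are products of gaussian kernels, with the same variances, and therefore
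$$
\E\log\frac{p(Y)}{q(Y)}=\frac12\sum_{i=1}^js_i^2\,\E\left(\|Y_i-\pi Y_{i-1}\|^2-\|Y_i-f\|^2\right)=\frac12\sum_{i=1}^js_i^2\rho_{i-1}.
$$
The last equality holds because $Y_i-f$ is centred and independent of $Y_{i-1}$. By Jensen's inequality,
$$
\E\log\left(e^{R(\pi Y_j-\pi Y_{j-1})}\frac{q(Y)}{p(Y)}\right) \leq \log\E e^{R(\pi W_j-\pi W_{j-1})}.
$$
Adding the last two displays yields \eqref{eq:change}.
\endproof

\section{The Dvoretzky type theorem} \label{sec:proof}
Theorem A is invariant under rescaling $F$, so it is enough to consider classes contained in $D$. In the lemmas below, $\sigma=(X_i)_{i=1}^n$.

\subsection{The upper estimate}
\begin{Lemma} \label{lemma:upper}
Let $F \subset D$ be an $L$-subgaussian class that contains $0$, and let $n \geq 1$. With probability at least $1-e^{-n}$,
$$
\sup_{f \in F}\|P_\sigma f\|_{\ell_2^n} \leq L\left(14\,\E\|G\|_F+8\sqrt{n}\right).
$$
\end{Lemma}

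\proof By separability and monotone convergence, it suffices to prove the bound for the maximum over a finite set $T \subset F$ that contains $0$. We use Section \ref{sec:facts} with $H={\rm span}(T) \subset L_2(\mu)$ and $s_0=\sqrt{n}$; note that $\ell_*(T) \leq \E\|G\|_F$. After a null set is removed from $\Omega$, $P_\sigma$ is a well defined linear map on $H$.

For $h \in T-T$ put
$$
R_\sigma(h)=\frac{\|P_\sigma h\|_{\ell_2^n}^2}{L^2\|h\|^2}, \qquad R_\sigma(0)=0.
$$
Independence and the subgaussian assumption give $\E_\sigma e^{R_\sigma(h)} \leq 2^n$. Hence, by Fubini's Theorem and Markov's inequality, outside a set of samples of probability at most $\sum_{j \geq 1}2^ne^{-2jn} \leq e^{-n}$,
\begin{equation} \label{eq:good}
\log\E_Z\,e^{R_\sigma(\pi W_j-\pi W_{j-1})} \leq 2jn \qquad \mbox{for every } j \geq 1.
\end{equation}

Fix a sample satisfying \eqref{eq:good}, and then any $f \in T$. Let $\Delta_j=\pi Y_j-\pi Y_{j-1}$ and $S=\sum_{j \geq 0}s_j\rho_j$. Since $\rho_0=\|f\|^2 \leq 1$, \eqref{eq:errors} shows that $S \leq \sqrt{n}+4\ell_*(T)$. In particular $\rho_j \to 0$, and so $f=\sum_{j \geq 1}\E_Z\Delta_j$. Also,
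$$
\frac{1}{L}\|P_\sigma\Delta_j\|_{\ell_2^n}=\|\Delta_j\|\sqrt{R_\sigma(\Delta_j)} \leq \frac{s_j}{4}\|\Delta_j\|^2+\frac{R_\sigma(\Delta_j)}{s_j}.
$$
Take expectations and sum over $j$. Using $\E_Z\|\Delta_j\|^2 \leq 2(\rho_j+\rho_{j-1})$, \eqref{eq:change} and \eqref{eq:good}, and then $\sum_{j \geq i}1/s_j=2/s_i$, we obtain
\begin{align*}
\frac{1}{L}\|P_\sigma f\|_{\ell_2^n} & \leq \sum_{j \geq 1}\Bigl(\frac{s_j}{2}(\rho_j+\rho_{j-1})+\frac{2jn}{s_j}+\frac{1}{2s_j}\sum_{i=1}^js_i^2\rho_{i-1}\Bigr)
\\
& \leq \frac32S+4\sqrt{n}+2S \leq 14\,\ell_*(T)+8\sqrt{n}.
\end{align*}
\endproof

\subsection{The lower estimate}
A family ${\cal A}$ of subsets of $\{1,...,n\}$ {\it shatters} $I$ if every subset of $I$ has the form $A \cap I$ with $A \in {\cal A}$. We recall Pajor's form \cite{Paj} of the Sauer--Shelah Lemma \cite{Sau,She}, together with its standard proof.

\begin{Lemma} \label{lemma:SS}
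A family ${\cal A}$ shatters at least $|{\cal A}|$ sets.
\end{Lemma}

\proof A family with one member shatters the empty set. If $|{\cal A}| \geq 2$, split ${\cal A}$ into two nonempty parts according to whether a member contains a suitable point $i$. A set shattered by either part omits $i$ and is shattered by ${\cal A}$. If $I$ is shattered by both parts, then ${\cal A}$ shatters $I \cup \{i\}$ as well. The claim follows by induction on $|{\cal A}|$.
\endproof

The next lemma produces the cube. It requires no subgaussian assumption.

\begin{Lemma} \label{lemma:lower}
For every $0<a \leq 1$ there are an integer $K \geq 1$ and $\eps>0$ with the following property. Let $r \geq 1$ be an integer and set $n=Kr$. Assume that $F \subset D$ is convex and centrally symmetric, and contains at least $e^{n/8}$ functions whose mutual $L_1$ distances are at least $a$. Then, with probability at least $1-e^{-r}$, some $I \subset \{1,...,n\}$ of cardinality $r$ satisfies
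$$
\eps B_\infty^I \subset Q_IP_\sigma F.
$$
\end{Lemma}

\proof Choose $K$ so large that $b=3K$ satisfies $6b^6 \leq e^{a^2K/4}$, and put $\eps=1/(6b^4)$. Then $b^{3r} \leq e^{n/8}$, so we may fix a set $\Lambda$ of exactly $b^{3r}$ of the separated functions. By \eqref{eq:standard}, fewer than $b^r$ subsets of $\{1,...,n\}$ have at most $r$ elements. Consequently, fewer than $b^{2r}$ have at most $2r$ elements.

Let $t_1,...,t_n$ be uniform in $[-1/a,1/a]$, independent of each other and of the sample. For $f \in \Lambda$ set
$$
A_f=\{i:f(X_i)>t_i\}, \qquad J_f=\{i:|f(X_i)-t_i|<\eps\}.
$$
We claim that with probability at least $1-e^{-r}$,
\begin{equation} \label{eq:event}
\mbox{the sets $A_f$, $f \in \Lambda$, are distinct, and $|J_f|<r$ for every $f \in \Lambda$.}
\end{equation}
Indeed, the truncation $\bar f$ of $f$ at the levels $\pm 1/a$ satisfies $|f-\bar f|=(|f|-1/a)_+ \leq af^2/4$, and thus $\|f-\bar f\|_{L_1} \leq a/4$. Since $t_i$ has density $a/2$, for distinct $f,h \in \Lambda$,
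$$
\Pr(i \in A_f \triangle A_h)=\frac{a}{2}\|\bar f-\bar h\|_{L_1} \geq \frac{a^2}{4}, \qquad \Pr(i \in J_f) \leq \eps.
$$
The pairs $(X_i,t_i)$ are independent, so \eqref{eq:event} fails with probability at most
$$
b^{6r}e^{-a^2n/4}+b^{3r}\binom{n}{r}\eps^r \leq 2 \cdot 6^{-r} \leq e^{-r},
$$
as claimed. By Fubini's Theorem we may fix the thresholds so that the same bound holds with respect to the sample alone.

Suppose that \eqref{eq:event} holds. By the pigeonhole principle, at least $b^{2r}$ functions in $\Lambda$ share the same set $J_f=J$. By Lemma \ref{lemma:SS}, their sets $A_f$ shatter a set with more than $2r$ elements. Hence they shatter a set $I$ of cardinality $r$ that is disjoint from $J$. This means that for every $\eta \in \{-1,1\}^I$ there is $f_\eta \in \Lambda$ with
$$
\eta_i(f_\eta(X_i)-t_i) \geq \eps \qquad \mbox{for every } i \in I.
$$
The function $h_\eta=(f_\eta-f_{-\eta})/2$ belongs to $F$, and $\eta_ih_\eta(X_i) \geq \eps$ for $i \in I$. Given $z \in \R^I$, take $\eta$ to be its vector of signs; then $\inr{z,Q_IP_\sigma h_\eta} \geq \eps\sum_{i \in I}|z_i|$. Thus no point of $\eps B_\infty^I$ can be strictly separated from the convex hull of the vectors $Q_IP_\sigma h_\eta$. That polytope, which lies in $Q_IP_\sigma F$, therefore contains $\eps B_\infty^I$.
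\endproof

\vskip0.4cm
\noindent{\bf Proof of Theorem A.}
Rescale so that $d_F=1$, and write $k=k_F^*$; thus $\E\|G\|_F=\sqrt{k}$.

First, $F$ contains at least $e^{k/8}$ functions that are $\alpha$-separated in $L_2$. Otherwise, there is a maximal $\alpha$-separated set $\Lambda \subset F$ with $\log|\Lambda|<k/8$. Each $f \in F$ is within distance $\alpha$ of some $h \in \Lambda$, and $(f-h)/2 \in F \cap \alpha D$. Hence, by \eqref{eq:standard},
$$
\sqrt{k} \leq \E\max_{h \in \Lambda}G_h+2\phi(\alpha) \leq \sqrt{2\log|\Lambda|}+\frac{\sqrt{k}}{2}<\sqrt{k},
$$
which is impossible.

These functions are separated in $L_1$ as well. If $u$ is the difference of two of them, the inequality $e^x \geq 1+x^2/2$ for $x \geq 0$ gives $\E u^4 \leq 2L^4\|u\|_{L_2}^4$. By H\"older's inequality,
$$
\|u\|_{L_1} \geq \frac{\|u\|_{L_2}^3}{(\E u^4)^{1/2}} \geq \frac{\alpha}{2L^2}.
$$

Let $K$ and $\eps$ be given by Lemma \ref{lemma:lower} for $a=\alpha/(2L^2)$, and set
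$$
c_1=1, \qquad c_2=c_3=\frac{1}{2K}, \qquad c_4=\frac{\eps}{\sqrt{2K}}, \qquad c_5=22L.
$$
If $k<K$ then $1-2\exp(-c_2k)<0$ and there is nothing to prove. Otherwise, let $r=\lfloor k/K \rfloor \geq k/(2K)$ and $n=Kr \leq k \leq N$. Apply Lemmas \ref{lemma:upper} and \ref{lemma:lower} to the first $n$ sample points. With probability at least $1-e^{-n}-e^{-r} \geq 1-2\exp(-c_2k)$, there is $I \subset \{1,...,n\}$ with $|I|=r \geq c_3k$ and
$$
c_4\sqrt{\frac{k}{|I|}}\,B_\infty^I \subset \eps B_\infty^I \subset Q_IP_\sigma F \subset 22L\sqrt{k}\,B_2^I.
$$
\endproof

\end{document}
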